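\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Comparing Sums of Arbitrary Dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kravitz determined the integers $\lambda_i,\mu_j$ for which $|\lambda_1\cdot A+\dots+\lambda_l\cdot A|\leq|\mu_1\cdot A+\dots+\mu_m\cdot A|$ holds for every finite $A\subset\mathbb{Z}$, and asked for the corresponding characterization for complex dilates. In this paper, we solve his problem, over $\mathbb{C}$ and over every sufficiently large field. The inequality always holds exactly when a non-zero multiple of $(\lambda_1,\dots,\lambda_l)$ can be obtained by summing disjoint groups of the $\mu_j$. In all other cases it fails for a set whose size is bounded in terms of $l$ and $m$ alone, which is new even for integer coefficients. We deduce that, for large $q$ and any such coefficients in $\mathbb{F}_q$, there is $A\subset\mathbb{F}_q$ for which the first sum is $\mathbb{F}_q$ and the second has size at most $q^{1-c}$, where $c>0$ depends only on $l$ and $m$.
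\end{abstract}

\section{Introduction}

A basic task in additive combinatorics is to decide which inequalities hold between the sizes of different sumsets of a finite set $A$. The simplest sumsets to consider are the sums of dilates. By a \emph{form of length $l$} over a field $K$ we mean a tuple $\Lambda=(\lambda_1,\dots,\lambda_l)$ of non-zero elements of $K$, where $l\geq1$. For $A\subset K$ we write
\[\Lambda(A)=\lambda_1\cdot A+\dots+\lambda_l\cdot A=\{\lambda_1a_1+\dots+\lambda_la_l\colon a_1,\dots,a_l\in A\}.\]
One might expect a form with many terms to have a larger image than a form with few. Haight showed in 1973 that this is not so, and Ruzsa later put his result in the following shape. Here $kA$ is the $k$-fold sumset.

\begin{theorem}[Haight; Ruzsa, \cite{Haight}, \cite{Ruzsa}]\label{haight}
For every $k$ there is $c>0$ such that, for all large $q$, some $A\subset\mathbb{Z}/q\mathbb{Z}$ has $A-A=\mathbb{Z}/q\mathbb{Z}$ and $|kA|\leq q^{1-c}$.
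\end{theorem}

There is one evident reason for an inequality to be true. Say that $M=(\mu_1,\dots,\mu_m)$ \emph{dominates} $\Lambda$ if there are $\gamma\neq0$ and disjoint sets $S_1,\dots,S_l\subset[m]$ such that
\[\sum_{h\in S_i}\mu_h=\gamma\lambda_i\quad\text{for all }i\in[l].\]
In that case, giving equal values to the variables in each $S_i$ and fixing the remaining ones, we see that $M(A)$ contains a translate of $\gamma\cdot\Lambda(A)$. Hence $|\Lambda(A)|\leq|M(A)|$.

Nathanson, O'Bryant, Orosz, Ruzsa and Silva~\cite{NOORS} compared integer forms of length two, and Nathanson~\cite{Nathanson} treated further families. The integer case was completed by Kravitz.

\begin{theorem}[Kravitz, \cite{Kravitz}]
Let $\Lambda$ and $M$ have integer coefficients. Then $|\Lambda(A)|\leq|M(A)|$ for all finite $A\subset\mathbb{Z}$ if and only if $M$ dominates $\Lambda$.
\end{theorem}

Pebody then showed that no new obstruction arises when several forms are compared at once.

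\begin{theorem}[Pebody, \cite{Pebody}]
Let $\Lambda_1,\dots,\Lambda_s$ have integer coefficients, and suppose that $\Lambda_j$ does not dominate $\Lambda_i$ whenever $i<j$. Then $|\Lambda_1(A)|>\dots>|\Lambda_s(A)|$ for some finite $A\subset\mathbb{Z}$.
\end{theorem}

In~\cite[Section 1.4.2]{Kravitz}, Kravitz pointed out that his proof does not cover arbitrary complex dilates, and posed their characterization as an open problem. Our main result solves it.

\begin{theorem}\label{complex}
Let $\Lambda$ and $M$ be forms over $\mathbb{C}$. Then
\[|\Lambda(A)|\leq|M(A)|\text{ for all finite }A\subset\mathbb{C}\]
if and only if $M$ dominates $\Lambda$.
\end{theorem}

This is a special case of a statement that is uniform in both the field and the coefficients.

\begin{theorem}\label{main}
For all $s\geq2$ and $k\geq1$ there are $N$ and $c>0$ with the following property. Let $K$ be a field, finite or infinite, with at least $N$ elements. Let $\Lambda_1,\dots,\Lambda_s$ be forms over $K$ of length at most $k$, such that $\Lambda_j$ does not dominate $\Lambda_i$ whenever $i<j$. Then there is $A\subset K$ with
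\[|A|\leq N\quad\text{and}\quad|\Lambda_1(A)|>|\Lambda_2(A)|>\dots>|\Lambda_s(A)|.\]
If $K$ is infinite, there are also arbitrarily large finite sets $A\subset K$ with $|\Lambda_i(A)|\geq|\Lambda_{i+1}(A)|^{1+c}$ for all $i<s$.
\end{theorem}

The sets in~\cite{Kravitz} and~\cite{Pebody} are built from primes that are large in terms of the coefficients, so the uniformity is new already for $K=\mathbb{Q}$. For example, there is an absolute constant $N$ such that for every integer $\lambda\neq0,1$, some set of at most $N$ integers has $|A+\lambda\cdot A|<|A+A|$. The uniformity also yields versions of Theorem~\ref{haight} with completely arbitrary coefficients.

\begin{theorem}\label{cover}
For every $k$ there are $q_0$ and $c>0$ such that the following holds. Let $\Lambda$ and $M$ be forms of length at most $k$ over a field $K$, and suppose that $M$ does not dominate $\Lambda$.
\begin{itemize}
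\item[(1)] If $K=\mathbb{F}_q$ with $q\geq q_0$, then there is $A\subset\mathbb{F}_q$ with $\Lambda(A)=\mathbb{F}_q$ and $|M(A)|\leq q^{1-c}$.
\item[(2)] If $K=\mathbb{R}$, then there is a compact $A\subset\mathbb{R}$ such that $\Lambda(A)$ contains an interval, while $M(A)$ has upper box dimension at most $1-c$.
\end{itemize}
\end{theorem}

Let us explain why the earlier arguments stop short of Theorem~\ref{complex}. They find a set modulo $q$ for which $\Lambda(A)$ is everything and $M(A)$ has density at most $\epsilon$, and lift it to an interval of integers. The lift costs only a constant factor, so it does not matter how large $q$ is in terms of $\epsilon$. For transcendental coefficients, no set can play the role of the interval.

\begin{theorem}[Conlon, Lim, \cite{ConlonLim}]\label{conlonlim}
There is $c>0$ such that $|A+\lambda\cdot A|\geq e^{c\sqrt{\log|A|}}|A|$ for every transcendental $\lambda\in\mathbb{R}$ and every finite non-empty $A\subset\mathbb{R}$.
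\end{theorem}

The cost of lifting therefore grows with the size of the modular example, and we need examples whose saving grows faster.

\section{Overview of the Construction}

In Section 3, we recall the argument of Haight and Ruzsa and prove a version of it for products of finite modules. The point of our version is its economy: if each factor has at most $2^b$ elements, then $O(b^{m-1})$ factors are enough to halve the density of $M(A)$.

In Section 4, we move from finite modules to an infinite field. Suppose, for instance, that the coefficients are integer polynomials in $r$ independent transcendentals. We evaluate polynomials at the points of a grid with side $D$, and reduce the values modulo $D$ different primes. This gives $D^{r+1}$ small factors, and the logarithm of the total saving is at least of order $D^{r+1}/(\log D)^{m-1}$. All these factors can be lifted together to a single box of polynomials, and the logarithm of the cost is only $O(D^r\log D)$.

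In Section 5, we combine the resulting sets to put any number of forms in a prescribed order. Since by then the result is known for \emph{every} infinite field, a compactness argument bounds the size of $A$. Thus the transcendental case is what makes the result uniform for integers.

In Section 6, we add up dilates of a set of bounded size and prove Theorem~\ref{cover}. The last section contains some questions, and an example showing that the characterization fails for linear maps in place of scalars.

\section{The Haight--Ruzsa Argument and Initial Steps}

Throughout this section and the next, we fix forms $\Lambda_i=(\lambda_{i,1},\dots,\lambda_{i,l_i})$ for $i\in[s]$, and a form $M=(\mu_1,\dots,\mu_m)$ that dominates none of them. Implied constants may depend on these forms and on the field. We write $I=\{(i,j)\colon i\in[s],\ j\in[l_i]\}$.

To ensure that each $\Lambda_i(A)$ is a whole module $\Omega$, we choose maps $\varphi_{i,j}\colon\Omega\to\Omega$ with $\sum_j\lambda_{i,j}\varphi_{i,j}(x)=x$, and let $A$ be the union of their images. An element of $M(A)$ then has the shape
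\begin{equation}\label{element}
\mu_1\varphi_{\alpha_1}(x^1)+\dots+\mu_m\varphi_{\alpha_m}(x^m),
\end{equation}
where $\alpha_1,\dots,\alpha_m\in I$ and $x^1,\dots,x^m\in\Omega$. The idea of Haight~\cite{Haight} and Ruzsa~\cite{Ruzsa} is to take $\Omega$ to be a product, and to arrange that~\eqref{element} always has a zero coordinate. Early coordinates serve to tell the $x^h$ apart, so that on later coordinates different $x^h$ can be treated by different linear maps. Mili\'cevi\'c~\cite{Milicevic} formulated this as a general principle, the \emph{separation of functions}.

We first describe the linear maps. Call a vector $\rho\in K^I$ a \emph{rule} if
\[\sum_{j=1}^{l_i}\lambda_{i,j}\rho_{i,j}=1\quad\text{for every }i\in[s].\]
The next lemma is due to Kravitz~\cite{Kravitz} and Pebody~\cite{Pebody} over $\mathbb{Q}$, and the proof is the same over any field.

\begin{lemma}\label{rules}
There is a finite non-empty set $\mathcal{R}$ of rules such that, for every $P\subset[m]$ and all $\alpha_1,\dots,\alpha_m\in I$, some $\rho\in\mathcal{R}$ satisfies $\sum_{h\in P}\mu_h\rho_{\alpha_h}=0$.
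\end{lemma}

\begin{proof}
Fix $P$ and the $\alpha_h$, and let $\nu_{i,j}$ be the sum of the $\mu_h$ over those $h\in P$ with $\alpha_h=(i,j)$. Since $M$ does not dominate $\Lambda_i$, the vector $(\nu_{i,j})_j$ is either zero or linearly independent of $(\lambda_{i,j})_j$. In both cases we can solve
\[\sum_j\lambda_{i,j}\rho_{i,j}=1,\qquad\sum_j\nu_{i,j}\rho_{i,j}=0.\]
Doing this for every $i$ gives a suitable rule. There are only finitely many choices of $P$ and the $\alpha_h$, and we put one rule in $\mathcal{R}$ for each.
\end{proof}

In~\cite{Ruzsa},~\cite{Kravitz} and~\cite{Pebody}, a new coordinate is introduced for each possible list of values of the earlier coordinates. This is far too many for our purposes. We shall instead read just one binary digit at a time.

\begin{lemma}[Separation of functions, one digit at a time]\label{separation}
Let $\mathcal{R}$ be a finite non-empty set, let $b\in\mathbb{N}$, and put
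\[n=n(b)=\sum_{j=0}^{m-1}b^j|\mathcal{R}|^{2^{j+1}-1}.\]
Let $X=X_1\times\dots\times X_n$, where $|X_v|\leq2^b$ for all $v$. Then there are maps $\sigma_1,\dots,\sigma_n\colon X\to\mathcal{R}$ with the following property. Given any $x^1,\dots,x^m\in X$ and any map $f$ from the subsets of $[m]$ to $\mathcal{R}$, there are a coordinate $v$ and a partition $\mathcal{P}$ of $[m]$ such that
\[\sigma_v(x^h)=f(P)\quad\text{and}\quad x^h_v=x^{h'}_v\qquad\text{whenever }h,h'\in P\in\mathcal{P}.\]
\end{lemma}

\begin{proof}
Index the coordinates by the sequences
\[v=(g_0,\beta_0,g_1,\beta_1,\dots,\beta_{j-1},g_j),\]
where $0\leq j\leq m-1$, each $g_i$ is a map $\{0,1\}^i\to\mathcal{R}$, and each $\beta_i$ lies in $[b]$. (The set $\{0,1\}^0$ has one element.) There are exactly $n$ such sequences. Regard each $X_v$ as a subset of $\{0,1\}^b$, and write $x_v[\beta]$ for the $\beta$-th digit of $x_v$.

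For $v$ as above, let $v_i$ be the initial segment of $v$ that ends with $g_i$. Define the \emph{label} of $x\in X$ to be
\[L(x)=\big(x_{v_0}[\beta_0],\dots,x_{v_{j-1}}[\beta_{j-1}]\big)\in\{0,1\}^j,\]
and set $\sigma_v(x)=g_j(L(x))$. Note that $L$ is determined by $g_0,\beta_0,\dots,g_{j-1},\beta_{j-1}$, and does not depend on $g_j$.

Given $x^1,\dots,x^m$ and $f$, we find $v$ step by step. Suppose that $g_0,\beta_0,\dots,g_{j-1},\beta_{j-1}$ have been chosen so that the partition $\mathcal{P}_j$ of $[m]$ according to the labels $L(x^h)$ has at least $j+1$ parts. For $j=0$ there is nothing to choose. Pick $g_j$ so that it sends the label of each part $P\in\mathcal{P}_j$ to $f(P)$, and let $v$ be the resulting coordinate.

If $x^h_v$ is constant on each part of $\mathcal{P}_j$, we are done. Otherwise, some part contains $h,h'$ with $x^h_v\neq x^{h'}_v$. In particular, $\mathcal{P}_j$ has at most $m-1$ parts, so $j\leq m-2$. Let $\beta_j$ be a digit in which $x^h_v$ and $x^{h'}_v$ differ. Then $\mathcal{P}_{j+1}$ strictly refines $\mathcal{P}_j$, so it has at least $j+2$ parts, and we may continue. The process ends at the latest when $j=m-1$.
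\end{proof}

From now on $\mathcal{R}$ is the set given by Lemma~\ref{rules}, so that $n(b)=O(b^{m-1})$.

\begin{proposition}\label{modules}
Let $R$ be a subring of $K$ containing the coefficients of all our forms, and let $\Delta\in R$ be a non-zero element such that $\Delta\rho\in R^I$ for all $\rho\in\mathcal{R}$. Let $\Omega=\Omega_1\times\dots\times\Omega_W$, where each $\Omega_v$ is an $R$-module on which $\Delta$ acts bijectively, and
\[2n(b)\leq|\Omega_v|\leq2^b.\]
Then there is $A\subset\Omega$ such that $\Lambda_i(A)=\Omega$ for all $i$, while $|M(A)|\leq2^{-\lfloor W/n(b)\rfloor}|\Omega|$.
\end{proposition}

\begin{proof}
Each $\Omega_v$ is a module over $R[1/\Delta]$, so it makes sense to multiply its elements by entries of the rules in $\mathcal{R}$. Suppose first that $W=n(b)$. Take the maps $\sigma_v\colon\Omega\to\mathcal{R}$ from Lemma~\ref{separation}, and for $\alpha\in I$ define $\varphi_\alpha\colon\Omega\to\Omega$ by
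\[\varphi_\alpha(x)_v=\sigma_v(x)_\alpha\,x_v.\]
Let $A$ be the union of the images of these maps. As $\sigma_v(x)$ is always a rule, we have $\sum_j\lambda_{i,j}\varphi_{i,j}(x)=x$, and so $\Lambda_i(A)=\Omega$.

Now consider an element~\eqref{element} of $M(A)$. For each $P\subset[m]$, choose $f(P)\in\mathcal{R}$ with $\sum_{h\in P}\mu_hf(P)_{\alpha_h}=0$. Let $v$ and $\mathcal{P}$ be given by Lemma~\ref{separation}, and write $y_P$ for the common value of $x^h_v$ for $h\in P$. The $v$-th coordinate of~\eqref{element} equals
\[\sum_{P\in\mathcal{P}}\Big(\sum_{h\in P}\mu_hf(P)_{\alpha_h}\Big)y_P=0.\]
Every element of $M(A)$ thus has a zero coordinate, and $|M(A)|/|\Omega|\leq\sum_v|\Omega_v|^{-1}\leq1/2$.

For general $W$, form $\lfloor W/n(b)\rfloor$ disjoint groups of $n(b)$ factors, and take the product of the sets just constructed with all the unused factors. Any rule in $\mathcal{R}$ shows that $\Lambda_i(\Omega_v)=\Omega_v$ for an unused factor, so this product has the required properties.
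\end{proof}

\section{Sets $A$ with small $M(A)$}

In an infinite field we shall not make the sizes of the sets $\Lambda_i(A)$ exactly equal. It is enough that, on the logarithmic scale, they are much closer to each other than to the size of $M(A)$.

\begin{theorem}\label{gap}
Let $K$ be an infinite field, and suppose that $M$ dominates none of $\Lambda_1,\dots,\Lambda_s$. Then for every $T>0$ there are a finite non-empty set $A\subset K$ and real numbers $Q$ and $E\geq1$ such that
\[Q\leq\log|\Lambda_i(A)|\leq Q+E\text{ for all }i,\quad\text{while}\quad\log|M(A)|\leq Q-TE.\]
\end{theorem}

\begin{proof}
We distinguish two cases, the second of which contains all fields of characteristic zero.

\medskip
\noindent\textbf{Case 1: $K$ is algebraic over a finite field.} The coefficients generate a finite subfield $K_0$. Choose $\mathcal{R}$ over $K_0$, and set $R=K_0$ and $\Delta=1$. Take every $\Omega_v$ to be $K_0^u$, and let $b=\lceil u\log_2|K_0|\rceil$. Since $n(b)=O(u^{m-1})$, we may fix $u$ so that $|K_0|^u\geq2n(b)$. The field $K$ has infinite dimension over $K_0$, so it contains a copy of the vector space $\Omega=K_0^{uW}$ for every $W$. For large $W$, Proposition~\ref{modules} gives the result, with $Q=\log|\Omega|$ and $E=1$.

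\medskip
\noindent\textbf{Case 2: $K$ is not algebraic over a finite field.} Now $K$ contains a ring $\mathcal{O}$ which is either $\mathbb{Z}$ or a polynomial ring $\mathbb{F}_p[\tau]$. On $\mathbb{Z}$ we use the usual absolute value, and on $\mathbb{F}_p[\tau]$ we put $|a|=p^{\deg a}$ and $|0|=0$. With $\kappa=3$ and $\kappa=p$ respectively, we have the following standard facts.
\begin{itemize}
\item[(a)] For $H\geq1$, the number of $a\in\mathcal{O}$ with $|a|\leq H$ lies between $H$ and $\kappa H$.
\item[(b)] For $q\neq0$, there are $|q|$ residue classes modulo $q$, and each contains some $a$ with $|a|\leq|q|$.
\item[(c)] For large $H$, there are at least $\sqrt{H}$ pairwise non-associate primes $\pi\in\mathcal{O}$ with $H<|\pi|\leq\kappa H$.
\end{itemize}
Fact (c) is a weak form of Chebyshev's estimate, or of the formula for the number of irreducible polynomials of a given degree.

\medskip
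\noindent\textbf{The ring.} Let $K_0$ be the subfield generated by $\mathcal{O}$ and the coefficients. Let $t=(t_1,\dots,t_r)$ be a transcendence basis of $K_0$ over the field of fractions of $\mathcal{O}$, where possibly $r=0$. Then $K_0$ has a finite basis $\omega_1=1,\omega_2,\dots,\omega_d$ over the field of fractions of $\mathcal{O}[t]$. After multiplying $\omega_2,\dots,\omega_d$ by a common denominator of the structure constants of this basis, we may assume that
\[R=\mathcal{O}[t]\omega_1\oplus\dots\oplus\mathcal{O}[t]\omega_d\]
is a ring. Every element of $K_0$ can be brought into $R$ by multiplying it by a non-zero element of $\mathcal{O}[t]$. Scaling a form affects neither domination nor the sizes of its images, so we may assume that all coefficients lie in $R$. Choose $\mathcal{R}$ over $K_0$, and a non-zero polynomial $\Delta\in\mathcal{O}[t]$ with $\Delta\rho\in R^I$ for all $\rho\in\mathcal{R}$. All of this is now fixed, and $D$ denotes a large integer.

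\medskip
\noindent\textbf{The finite quotient.} By (a), there is a set $G\subset\mathcal{O}$ of $D$ elements, each of absolute value at most $D$. The polynomial $\prod_{g\in G^r}\Delta(t+g)$ is non-zero and has degree $O(D^r)$. A non-zero polynomial cannot vanish on a product of sets whose sizes all exceed its degree. So, by (a) again, it is non-zero at some $z\in\mathcal{O}^r$ with all $|z_i|=O(D^r)$. In other words, $\Delta$ has no zeros on the grid $\Gamma=z+G^r$, which has $D^r$ points.

There is a constant $C_0\geq2$ such that $H=D^{C_0}$ bounds $|\Delta(a)|$ for all $a\in\Gamma$, and also $|g-g'|$ for all $g,g'\in G$. By (c), we may choose $D$ non-associate primes $\pi$ with $H<|\pi|\leq\kappa H$. Let $q$ be their product, so that
\begin{equation}\label{qsize}
\log|q|=O(D\log D).
\end{equation}
None of these primes divides a value of $\Delta$ on $\Gamma$, or the difference of two distinct elements of $G$.

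Let $J$ be the ideal of $\mathcal{O}[t]$ generated by $q$ and the monic polynomials
\[P_i(t_i)=\prod_{g\in G}(t_i-z_i-g),\qquad i\in[r].\]
For each of our primes $\pi$ and each $a\in\Gamma$, let $\mathfrak{m}_{\pi,a}=(\pi,t_1-a_1,\dots,t_r-a_r)$. Each $P_i$ splits into distinct linear factors modulo $\pi$, so the Chinese Remainder Theorem gives $\mathcal{O}[t]/J\cong\prod_{\pi,a}\mathcal{O}[t]/\mathfrak{m}_{\pi,a}$. Since $R$ is free over $\mathcal{O}[t]$, we obtain an isomorphism of $R$-modules
\[\Omega:=R/JR\cong\prod_{\pi,a}R/\mathfrak{m}_{\pi,a}R.\]
There are $W=D^{r+1}$ factors. The factor indexed by $(\pi,a)$ is a $d$-dimensional vector space over $\mathcal{O}/(\pi)$, on which $\Delta$ acts as the non-zero scalar $\Delta(a)$. Its size lies between $D^2$ and $2^b$, where $b=\lceil d\log_2(\kappa H)\rceil=O(\log D)$. As $n(b)=O((\log D)^{m-1})$, Proposition~\ref{modules} applies for large $D$. It gives $A_0\subset\Omega$ such that
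\begin{equation}\label{saving}
\Lambda_i(A_0)=\Omega\text{ for all }i,\qquad\log|M(A_0)|\leq\log|\Omega|-\frac{c_0D^{r+1}}{(\log D)^{m-1}},
\end{equation}
where $c_0>0$ does not depend on $D$.

\medskip
\noindent\textbf{The lift.} We lift $A_0$ to a box of polynomials. Such boxes go back to the example of Konyagin and \L aba~\cite{KL} of a set with small $A+\lambda\cdot A$.

The elements $t_1^{u_1}\cdots t_r^{u_r}\omega_j$ form a basis of $R$ over $\mathcal{O}$. Let $B(h,D')$ be the set of linear combinations of the basis elements with all $u_i<D'$, with coefficients of absolute value at most $h$. Call a basis element \emph{low} if all $u_i<D$, and \emph{high} otherwise. Since $P_i$ is monic of degree $D$ in $t_i$, the low elements form a basis of $R/(P_1,\dots,P_r)R$ over $\mathcal{O}$. It follows that every class modulo $JR$ meets $B(|q|,D)$. It also follows that a linear combination of low elements lies in $JR$ only if $q$ divides all its coefficients.

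Let $A$ consist of one representative in $B(|q|,D)$ for each element of $A_0$. Multiplication by a fixed element of $R$ is given by a fixed $d\times d$ matrix over $\mathcal{O}[t]$. So it raises degrees by a bounded amount, and each coefficient of a product is a sum of boundedly many bounded multiples of the original coefficients. Hence there is a constant $C_1\in\mathbb{N}$ such that $M(A)$ and all the $\Lambda_i(A)$ lie in
\[B'=B(C_1|q|,D+C_1).\]

\begin{lemma}\label{fibres}
There is a constant $C_2\geq1$ such that every class modulo $JR$ contains at most $\exp(C_2D^r\log D)$ elements of $B'$.
\end{lemma}

\begin{proof}
An element of $B'$ has $d((D+C_1)^r-D^r)=O(D^{r-1})$ high coefficients, and none if $r=0$. Each takes at most $\kappa C_1|q|$ values, so by~\eqref{qsize} they can be chosen in $\exp(O(D^r\log D))$ ways. Once the high coefficients and the class modulo $JR$ are fixed, each of the $dD^r$ low coefficients is determined modulo $q$. Two possible values of a low coefficient then differ by $qy$ with $|y|\leq2C_1$, so there are at most $2\kappa C_1$ such values. This contributes a further factor of $\exp(O(D^r))$.
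\end{proof}

Put $Q=\log|\Omega|$ and $E=C_2D^r\log D$. The reduction of $\Lambda_i(A)$ modulo $JR$ is $\Omega$, so Lemma~\ref{fibres} gives $Q\leq\log|\Lambda_i(A)|\leq Q+E$. The reduction of $M(A)$ is $M(A_0)$, so the same lemma and~\eqref{saving} give
\[\log|M(A)|\leq Q-\Big(\frac{c_0D}{C_2(\log D)^m}-1\Big)E.\]
For large $D$, the expression in brackets exceeds $T$, which proves Theorem~\ref{gap}.
\end{proof}

\section{Sets $A$ with sums in a prescribed order}

In this section we prove Theorem~\ref{main}, and with it Theorem~\ref{complex}. We start with a version that has no bound on $|A|$.

\begin{theorem}\label{order}
Let $K$ be an infinite field, and let $\Lambda_1,\dots,\Lambda_s$ be forms over $K$ such that $\Lambda_j$ does not dominate $\Lambda_i$ whenever $i<j$. Then $|\Lambda_1(A)|>\dots>|\Lambda_s(A)|$ for some finite non-empty $A\subset K$.
\end{theorem}

\begin{proof}
Cartesian products can be imitated inside $K$. Indeed, for finite $A,A'\subset K$ and any form $\Lambda$, we have $\Lambda(A+z\cdot A')=\Lambda(A)+z\cdot\Lambda(A')$. Therefore
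\begin{equation}\label{product}
|\Lambda(A+z\cdot A')|=|\Lambda(A)|\,|\Lambda(A')|
\end{equation}
for all but finitely many $z\in K$, and we can choose $z$ to work for all our forms at once.

We now follow Pebody's induction~\cite{Pebody}, taking account of the error $E$. Write $h_i(A)=\log|\Lambda_i(A)|$. Suppose that $1\leq j<s$ and that $A$ satisfies $h_1(A)>\dots>h_j(A)$; for $j=1$, take $A=\{0\}$. Choose $\eta,L>0$ such that
\[h_i(A)-h_{i+1}(A)\geq\eta\text{ for }i<j,\qquad h_j(A)-h_{j+1}(A)\geq-L.\]
Apply Theorem~\ref{gap} to $\Lambda_1,\dots,\Lambda_j$ and $M=\Lambda_{j+1}$, with $T>L(1+1/\eta)$, to obtain a set $A'$ and a number $E\geq1$. Let $u=\lfloor E/\eta\rfloor+1$, so that $E/\eta<u\leq(1+1/\eta)E$. By~\eqref{product}, there is a set $A''$ with $h_i(A'')=uh_i(A)+h_i(A')$ for all $i$. Then
\[h_i(A'')-h_{i+1}(A'')\geq u\eta-E>0\quad\text{for }i<j,\]
and
\[h_j(A'')-h_{j+1}(A'')\geq TE-uL>0.\]
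This completes the inductive step.
\end{proof}

\subsection{Removing the dependence on the coefficients}

\begin{proof}[Proof of Theorem~\ref{main}]
There are finitely many possibilities for the lengths of the $s$ forms, so we may fix them. Work in the first-order language of rings, with one additional constant symbol for each coefficient. Consider the following sentences.
\begin{itemize}
\item $\theta$ says that the structure is a field, that the coefficients are non-zero, and that $\Lambda_j$ does not dominate $\Lambda_i$ whenever $i<j$.
\item $\chi_N$ says that there are at least $N$ elements.
\item $\psi_N$ says that there are $a_1,\dots,a_N$, not necessarily distinct, such that $A=\{a_1,\dots,a_N\}$ satisfies $|\Lambda_1(A)|>\dots>|\Lambda_s(A)|$.
\end{itemize}
These are indeed first-order. Domination is a finite disjunction over the choices of the sets $S_i$. The numbers $|\Lambda_i(A)|$ are determined by which of finitely many linear expressions in $a_1,\dots,a_N$ are equal.

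By Theorem~\ref{order}, the set of sentences $\{\theta\}\cup\{\chi_N\colon N\in\mathbb{N}\}\cup\{\neg\psi_N\colon N\in\mathbb{N}\}$ has no model. By the compactness theorem, some finite subset of it has no model. Since $\chi_{N+1}$ implies $\chi_N$, and $\neg\psi_{N+1}$ implies $\neg\psi_N$, there is a single $N$ such that $\theta$ and $\chi_N$ together imply $\psi_N$. This is the first assertion.

For the second, take such a set $A$. It has at least two elements, so all the numbers $|\Lambda_i(A)|$ lie between $2$ and $N^k$. Choose $c>0$ so that $w+1\geq w^{1+c}$ for all integers $w$ in this range. Then $|\Lambda_i(A)|\geq|\Lambda_{i+1}(A)|^{1+c}$ for all $i<s$. If $K$ is infinite, then~\eqref{product} gives, for every $u$, a set $A_u$ with $|\Lambda_i(A_u)|=|\Lambda_i(A)|^u$ for all $i$. These sets satisfy the same inequalities, and their sizes tend to infinity.
\end{proof}

\section{Sets $A$ with $\Lambda(A)$ as large as possible}

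We now prove Theorem~\ref{cover}. Let $N$ be given by Theorem~\ref{main} for two forms of length at most $k$. Provided that $|K|\geq N$, we have a finite set $A_0\subset K$ such that $Y=\Lambda(A_0)$ has size $y$ and $M(A_0)$ has size $w$, where $2\leq w<y\leq N^k$. Thus there is $c>0$, depending only on $k$, with
\begin{equation}\label{ratio}
w\leq y^{1-2c}.
\end{equation}
Any set $B=z_1\cdot A_0+\dots+z_n\cdot A_0$ satisfies
\[\Lambda(B)=z_1\cdot Y+\dots+z_n\cdot Y\quad\text{and}\quad|M(B)|\leq w^n.\]
We shall choose the $z_i$ one at a time so that $\Lambda(B)$ grows almost as fast as possible. The two averaging arguments used for this are standard; compare~\cite{BKT} and~\cite{ER}.

\subsection{Finite fields}

Let $S\subset\mathbb{F}_q$ be non-empty. On average over $z\neq0$, the number of solutions of $a+zb=a'+zb'$ with $a,a'\in S$ and $b,b'\in Y$ is
\[y|S|+\frac{|S|(|S|-1)y(y-1)}{q-1}\leq y|S|+\frac{y^2|S|^2}{q}.\]
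By the Cauchy--Schwarz inequality, some $z$ therefore satisfies
\[\frac{1}{|S+z\cdot Y|}\leq\frac{1}{y|S|}+\frac1q.\]
Start from $S=\{0\}$ and apply this $u=\lceil\log q/\log y\rceil$ times. The resulting set has $1/|S|\leq y^{-u}+2/q\leq3/q$, so its complement $U$ has density at most $2/3$.

Next, fix distinct $b,b'\in Y$. The complement of $S+z\cdot Y$ lies in $(U+zb)\cap(U+zb')$, whose average size over $z\in\mathbb{F}_q$ is $|U|^2/q$. Each further step can thus square the density of the complement, and after $v=O(\log\log q)$ steps the complement is empty. We obtain a set $A$ with $\Lambda(A)=\mathbb{F}_q$ and, by~\eqref{ratio},
\[|M(A)|\leq w^{u+v}\leq q^{1-2c}N^{k(v+1)}=q^{1-2c}(\log q)^{O_k(1)}.\]
This is at most $q^{1-c}$ once $q$ is large in terms of $k$, which proves part (1).\qed

\subsection{The real line}

Here implied constants may depend on the forms and on $A_0$. Let $\delta>0$ be small. We repeat the argument on the circle $\mathbb{R}/\mathbb{Z}$, with its Haar probability measure $\nu$.

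Let $1/Z$ be the least distance between two points of $Y$, and choose $z$ uniformly from $[0,Z]$. For distinct $b,b'\in Y$, the distribution of $z(b-b')$ modulo $1$ has density at most $2$. Hence, for any $S\subset\mathbb{R}/\mathbb{Z}$ of positive measure,
\[\mathbb{E}_z\int\Big(\sum_{b\in Y}1_{S+zb}\Big)^2d\nu\leq y\nu(S)+2y^2\nu(S)^2.\]
So some $z\in[0,Z]$ has $1/\nu(S+z\cdot Y)\leq1/(y\nu(S))+2$. Starting from $S=[0,\delta]$, after $u=\lceil\log(1/\delta)/\log y\rceil$ steps we reach a set of measure at least $1/5$.

If $b,b'\in Y$ are at distance $1/Z$, then $z(b-b')$ is exactly uniform modulo $1$. As before, each further step can square the measure of the complement, and after $v=O(\log\log(1/\delta))$ steps this measure is less than $\delta$. We have found a finite set $B\subset\mathbb{R}$ such that every real number is within $2\delta$ of $\Lambda(B)+\mathbb{Z}$. Moreover, $|M(B)|\leq w^{u+v}$, and $\Lambda(B)\subset[-L,L]$ for an integer $L=O(\log(1/\delta))$.

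Set $B'=B+\{j/\lambda_1\colon j\in\mathbb{Z},\ |j|\leq L+3\}$. Then $\Lambda(B')$ contains $\Lambda(B)+j$ for all these $j$. Consequently, every $x\in[-2,2]$ can be written as $b+\delta x'$ with $b\in\Lambda(B')$ and $x'\in[-2,2]$. Also, by~\eqref{ratio},
\[|M(B')|\leq w^{u+v}(2L+7)^k\leq\delta^{-(1-c)}\]
if $\delta$ is small enough. Fix such a $\delta$, and define the compact set
\[A=\Big\{\sum_{i=0}^\infty\delta^ib_i\colon b_0,b_1,\dots\in B'\Big\}.\]
The sets $\Lambda(A)$ and $M(A)$ have the same description, with $B'$ replaced by $\Lambda(B')$ and $M(B')$ respectively. Iterating the representation $x=b+\delta x'$ shows that $[-2,2]\subset\Lambda(A)$. For every $n$, the set $M(A)$ is covered by $|M(B')|^n$ intervals of length $C\delta^n$, with $C$ independent of $n$. Its upper box dimension is therefore at most $1-c$, which proves part (2).\qed

\section{Concluding remarks}

Our use of compactness gives no explicit values for the constants in Theorem~\ref{main}. Ruzsa's inequality $|kA|\geq|A-A|^{1-2^{-k}}$ from~\cite{Ruzsa} shows that for $k\geq2$ we must have $c\leq1/(2^k-1)$.

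\begin{question}
How do the best values of $N$ and $c$ in Theorem~\ref{main} depend on $k$? In particular, what is the least size of a set $A\subset\mathbb{C}$ with $|A+\lambda\cdot A|<|A+A|$ when $\lambda$ is transcendental?
\end{question}

It is also natural to replace the coefficients by linear maps. The analogue of domination is that $\lambda_i=\gamma\sum_{h\in S_i}\mu_h$ for some linear map $\gamma$ and disjoint sets $S_i$. When $\Lambda$ consists of the identity map alone, this says that some subsum of the $\mu_h$ is injective. In this generality there are valid inequalities that domination does not explain.

\begin{observation}
Define maps on $\mathbb{Q}^3$ by
\[\mu_1(x,y,z)=(y,-x,0),\quad\mu_2(x,y,z)=(z,0,-x),\quad\mu_3(x,y,z)=(0,z,-y).\]
No linear combination of them is injective, but $|A|\leq|\mu_1(A)+\mu_2(A)+\mu_3(A)|$ for every finite $A\subset\mathbb{Q}^3$.
\end{observation}

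\begin{proof}
Every linear combination is a skew-symmetric matrix of odd order, so it is singular. Write $\Sigma$ for the sumset, and $A_x,A_{xy},\dots$ for the coordinate projections of $A$. The third coordinate takes $|A_x+A_y|$ values on $\Sigma$, and each corresponding slice of $\Sigma$ contains a translate of $\mu_1(A)$. Arguing in the same way with the second coordinate and $\mu_2(A)$, we get
\[|\Sigma|\geq|A_{xy}|\max\{|A_x|,|A_y|\}\quad\text{and}\quad|\Sigma|\geq|A_{xz}|\max\{|A_x|,|A_z|\}.\]
If $|A_y|\geq|A_z|$, the first bound is at least $|A_{xy}||A_z|\geq|A|$. Otherwise, the second is at least $|A_{xz}||A_y|\geq|A|$.
\end{proof}

\begin{question}
For which tuples $\Lambda$ and $M$ of linear maps on $\mathbb{Q}^d$ does $|\Lambda(A)|\leq|M(A)|$ hold for every finite $A\subset\mathbb{Q}^d$?
\end{question}

\end{document}
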